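\documentclass[12pt,notitlepage,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\Lie}{L_{\infty}}
\newcommand{\VectH}{\mathfrak{X}_{\mathrm{Ham}}}
\newcommand{\ham}{\Omega^{n-1}_{\mathrm{Ham}}}
\newcommand{\maps}{\colon}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
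\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Multisymplectic realization of $L_{\infty}$-algebras]
{Which $L_{\infty}$-algebras come from multisymplectic geometry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rogers associated a Lie $n$-algebra of observables to every
$n$-plectic manifold. We study the inverse problem for $n\geq 2$.
We prove that a Lie $n$-algebra with finite-dimensional homology is
quasi-isomorphic to the full algebra of observables of a connected
$n$-plectic manifold if and only if it is a higher central extension
of a Lie algebra with one-dimensional top homology. The proof shows
that every geometric structure of finite order can be encoded in a
single closed form of degree $n+1$, without gaining or losing local
isomorphisms. In particular, the Virasoro and affine Kac--Moody
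algebras are the Lie algebras of all Hamiltonian 1-forms, modulo exact
ones, on finite-dimensional 2-plectic manifolds. We then turn to
closed 2-plectic manifolds. Every finite-dimensional Lie algebra
occurs as the algebra of all Hamiltonian vector fields on one, but the
3-cocycle of a finite-dimensional Lie algebra of observables is always
of string type. For algebraic Lie algebras over real number fields
there is no further obstruction.
\end{abstract}

\maketitle

\section{Introduction}
An $n$-plectic structure on a manifold is a closed $(n+1)$-form whose
contraction with every nonzero tangent vector is nonzero. Such forms
arose in the Hamiltonian description of classical field theories, and
for $n=1$ they are the symplectic forms of mechanics. Baez, Hoffnung,
and Rogers \cite{BHR}, for $n=2$, and Rogers \cite{Rogers}, for all
$n$, found what replaces the Poisson bracket in this setting. It is a
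Lie $n$-algebra $\Lie(M,\omega)$, whose elements of degree zero are
the Hamiltonian $(n-1)$-forms.

All symplectic manifolds of a given dimension have locally the same
observables, by Darboux's theorem. For $n\geq2$ the situation is quite
different, as the standard examples show:
\begin{itemize}
\item For a volume form, every $(n-1)$-form is Hamiltonian, and
$\Lie(M,\omega)$ extends the Lie algebra of exact divergence-free
vector fields.
\item On the bundle $\Lambda^{n}T^{\ast}X$, the lifts of vector fields
on $X$ and the fiber translations by exact $n$-forms are Hamiltonian.
\item On a compact simple Lie group, both the left and the right
invariant vector fields are Hamiltonian for the Cartan 3-form. Baez
and Rogers \cite{BR} showed that the left invariant observables form a
copy of the string Lie 2-algebra.
\end{itemize}
Other forms have very few observables. The survey by Ryvkin and
Wurzbacher \cite{RW2} gives many examples, and stresses how little is
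known about the symmetries of a general $n$-plectic manifold.

Some restrictions on $\Lie(M,\omega)$ are known. Fiorenza, Rogers, and
Schreiber \cite{FRS} showed that it is a higher central extension of
the Lie algebra of Hamiltonian vector fields, in analogy with the
Kostant--Souriau extension. The classes of this extension obstruct the
existence of homotopy moment maps \cite{CFRZ,RW1}. In the opposite
direction, a Lie algebra cocycle gives an invariant closed form on a
group or a homogeneous space \cite{BR,MS}. This form is often
degenerate, and when it is not, it usually has more symmetries than
one started with. So these constructions do not say which Lie
$n$-algebras are of the form $\Lie(M,\omega)$.

In the present work we answer this question when the homology is
finite-dimensional. Theorem \ref{main} says that for $n\geq 2$ the
known restrictions are the only ones. It rests on a universality
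result, Theorem \ref{encode}. Given a closed $(n+1)$-form and finitely
many 1-forms on a manifold $P$, subject to a mild nondegeneracy
condition, we build an $n$-plectic form on $P\times\R^{m}$ which has
exactly the same local symmetries. Cartan's method describes every
geometric structure of finite order by 1-forms. Hence the local
classification of closed nondegenerate 3-forms already contains that
of all such structures. The theorem also applies to
infinite-dimensional symmetry algebras, and we use it to realize the
Virasoro and affine Kac--Moody algebras. The idea of removing unwanted
automorphisms by a generic perturbation is familiar from complex
analysis \cite{BD,Winkelmann}.

We then consider closed manifolds. On a closed symplectic manifold the
$L^{2}$ inner product is invariant under the Poisson bracket. So a
finite-dimensional Lie algebra of Hamiltonian vector fields is the Lie
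algebra of a compact group, and its Kostant--Souriau extension splits.
Theorem \ref{closed} describes what happens for $n=2$. There is no
longer any restriction on the Lie algebra. There is, however, a
restriction on its 3-cocycle, which must be cohomologous to
$B(X,[Y,Z])$ for an invariant symmetric bilinear form $B$. Conversely,
we realize every such cocycle on the Lie algebra of any linear
algebraic group over a real number field. In this sense the example of
Baez and Rogers is typical of the closed case.

\section{Notation and preliminaries}
\subsection{Forms}
Manifolds are smooth and finite-dimensional. A manifold is
\textbf{closed} iff it is compact and has no boundary. We write
$H^{j}(M)$ for de Rham cohomology and $\T^{m}$ for the torus
$(\R/2\pi\Z)^{m}$. If $\beta$ is a form, then
$\beta(v_{1},\ldots,v_{k},\cdot)$ means
$\iota_{v_{k}}\cdots\iota_{v_{1}}\beta$. Forms and vector fields on a
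factor of a product are regarded as living on the product.

\subsection{Lie algebra cohomology}
Lie algebras are real. We write $\delta$ for the Chevalley--Eilenberg
differential, and coefficients are trivial unless we say otherwise.
An invariant symmetric bilinear form $B$ on a Lie algebra $\g$,
possibly degenerate, determines the 3-cocycle
\[
c_{B}(X,Y,Z)=B(X,[Y,Z]).
\]
A class in $H^{3}(\g;\R)$ is of \textbf{string type} iff it is
represented by some $c_{B}$.

Our conventions for $L_{\infty}$-algebras are those of \cite{Rogers}.
The bracket $l_{k}$ has degree $k-2$, and a \textbf{Lie $n$-algebra}
is concentrated in degrees $0,\ldots,n-1$. We write $L\simeq L'$ if
$L$ and $L'$ are joined by a chain of quasi-isomorphisms.

\section{Observables and central Lie $n$-algebras}
From now on $n\geq2$. Let $(M,\omega)$ be $n$-plectic. An $(n-1)$-form
$\alpha$ is \textbf{Hamiltonian} iff $d\alpha=-\iota_{v_{\alpha}}\omega$
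for some vector field $v_{\alpha}$, which is then unique and preserves
$\omega$. The spaces of such forms and vector fields are denoted
$\ham(M)$ and $\VectH(M)$.

\begin{theorem}[\cite{Rogers}]
There is a Lie $n$-algebra $\Lie(M,\omega)$ with $L_{0}=\ham(M)$ and
$L_{k}=\Omega^{n-1-k}(M)$ for $1\leq k\leq n-1$. Its differential is
$d$ in positive degrees. For $k\geq2$ the bracket $l_{k}$ vanishes
unless all its arguments have degree zero, and then
\[
l_{k}(\alpha_{1},\ldots,\alpha_{k})=
\varsigma_{k}\,\omega(v_{\alpha_{1}},\ldots,v_{\alpha_{k}},\cdot),
\qquad \varsigma_{k}=-(-1)^{k(k+1)/2}.
\]
The Hamiltonian vector field of $l_{2}(\alpha,\beta)$ is
$[v_{\alpha},v_{\beta}]$.
\end{theorem}

The homology in degree zero is the Lie algebra
\[
\h(M,\omega)=\ham(M)/d\Omega^{n-2}(M),
\]
a central extension of $\VectH(M)$ by $H^{n-1}(M)$. In degree $k\geq1$
the homology is $H^{n-1-k}(M)$.

\begin{definition}
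Let $\h$ be a Lie algebra, let $V_{1},\ldots,V_{n-1}$ be vector
spaces, and let $c_{k}\maps\Lambda^{k+2}\h\to V_{k}$ be cocycles. The
{\bf central Lie $n$-algebra} $L(\h,c)$ has $\h$ in degree $0$ and
$V_{k}$ in degree $k$. On arguments in $\h$ its brackets are
$l_{2}=[\cdot,\cdot]$ and $l_{k+2}=c_{k}$. All other brackets,
including $l_{1}$, are zero.
\end{definition}

For brackets of this shape, the generalized Jacobi identities say
exactly that $\h$ is a Lie algebra and that $\delta c_{k}=0$. The next
proposition is a form of the central extension theorem of \cite{FRS}.
By a \textbf{projection} for $M$ we mean a family of linear maps
$\pi\maps\Omega^{j}(M)\to H^{j}(M)$ which send closed forms to their
classes.

\begin{prop}\label{minimal}
Let $\pi$ be a projection for $M$. Then $\Lie(M,\omega)\simeq
L(\h,c)$, where $\h=\h(M,\omega)$, $V_{k}=H^{n-1-k}(M)$, and
\[
c_{k}([\alpha_{1}],\ldots,[\alpha_{k+2}])=\varsigma_{k+2}\,
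\pi\bigl(\omega(v_{\alpha_{1}},\ldots,v_{\alpha_{k+2}},\cdot)\bigr).
\]
\end{prop}
\begin{proof}
The maps $c_{k}$ are well defined, since the Hamiltonian vector field
of an exact form is zero. The quotient map in degree $0$ and $\pi$ in
positive degrees give a surjective chain map from $\Lie(M,\omega)$ to
its homology, which induces the identity on homology. By construction
it commutes with all the brackets. So the generalized Jacobi
identities pass to the target, and the map is a strict
quasi-isomorphism.
\end{proof}

Suppose that $n=2$ and $M$ is connected. Then there is a single
real-valued 3-cocycle $c=c_{1}$. Two projections differ on functions
by $\ell\circ d$, for some linear form $\ell$ on $\Omega^{1}(M)$.
Since $dl_{3}$ is, up to sign, the Jacobiator of $l_{2}$, the two
resulting cocycles differ by $\pm\delta(\ell\circ l_{2})$. We call
\[
[c]\in H^{3}(\h(M,\omega);\R)
\]
the \textbf{class of} $(M,\omega)$. It is the class which appears in
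the Baez--Crans classification of Lie 2-algebras \cite{BC}.

\section{The $n$-plectic manifold associated to a system of forms}

\begin{definition}
An {\bf $n$-system of type $(p,r)$} is a $p$-dimensional manifold $P$
with a closed $(n+1)$-form $\sigma$ and 1-forms
$\theta_{1},\ldots,\theta_{r}$, such that no nonzero tangent vector
$w$ satisfies
\begin{equation}\label{nondeg}
\iota_{w}\sigma=0,\qquad \theta_{j}(w)=0,\qquad
\iota_{w}d\theta_{j}=0\qquad(1\leq j\leq r).
\end{equation}
A {\bf local isomorphism} of $n$-systems is a local diffeomorphism
$\psi$ with $\psi^{\ast}\sigma'=\sigma$ and
$\psi^{\ast}\theta'_{j}=\theta_{j}$ for all $j$. A {\bf symmetry} is a
vector field which preserves $\sigma$ and each $\theta_{j}$.
\end{definition}

We want to combine these forms into one. To do so we multiply each
$\theta_{j}$ by a form on an auxiliary manifold $Q$, and add a further
form which prevents the points of $Q$ from moving. There is room to
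choose such forms because $\Lambda^{n+1}\R^{m}$ grows faster with $m$
than the general linear group does. This is where the case $n\geq2$
parts from symplectic geometry.

\begin{lemma}\label{generic}
Fix $n$, $p$, and $r$. Let $Q$ be $\R^{m}$ or $\T^{m}$, with $m$
sufficiently large. There are forms
$\gamma_{1},\ldots,\gamma_{r}\in\Omega^{n-1}(Q)$ and
$\mu\in\Omega^{n}(Q)$ with the following properties, where $\tau=d\mu$.
\begin{enumerate}
\item[(a)] The $\gamma_{j}$ are linearly independent at every point.
\item[(b)] For every $y\in Q$ and every subspace $E\subseteq T_{y}Q$
of codimension at most $p$, the linear map
\[
T_{y}Q\oplus\R^{r}\to\Lambda^{n}E^{\ast},\qquad
(u,t)\mapsto\Bigl(\iota_{u}\tau+\sum_{j}t_{j}\,d\gamma_{j}\Bigr)\Big|_{E}
\]
is injective.
\item[(c)] If $y\neq y'$, then $\tau_{y}$ is not the pullback, by a
linear map $T_{y}Q\to\R^{p}\oplus T_{y'}Q$, of any form
\[
s+\sum_{j}\bigl(b_{j}\wedge(\gamma_{j})_{y'}
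-a_{j}\wedge(d\gamma_{j})_{y'}\bigr)+\tau_{y'},
\]
where $s$, $a_{j}$, $b_{j}$ are alternating forms on $\R^{p}$ of
degrees $n+1$, $1$, $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $TQ$ is trivial, the tuple $(\gamma_{1},\ldots,\gamma_{r},\mu)$
is a map from $Q$ to a vector space. Let $J$ be the space of its
possible 1-jets at a point. The values of $d\gamma_{j}$ and $\tau$ at
that point are linear functions on $J$, and can be prescribed
independently. The jets at which (b) fails form a semialgebraic set
$\Sigma_{b}\subseteq J$. The pairs of jets at which (c) fails form a
semialgebraic set $\Sigma_{c}\subseteq J\times J$. We estimate their
codimensions.

For (b) it suffices to consider $E$ of codimension exactly $p$. Fix
$E$ and $(u,t)\neq0$. The equation
$(\iota_{u}\tau+\sum t_{j}d\gamma_{j})|_{E}=0$ imposes at least
$\binom{m-p-1}{n}$ independent linear conditions on $J$. This is clear
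if $t\neq0$. If $u\neq0$, choose a hyperplane of $E$ which does not
contain $u$, and note that the restriction of $\iota_{u}\tau$ to it is
arbitrary. The choice of $E$ and $(u,t)$ depends on at most $pm+m+r$
parameters. Hence
\[
\operatorname{codim}\Sigma_{b}\geq\binom{m-p-1}{n}-(p+1)m-r.
\]

For (c), fix the linear map and the forms $s,a_{j},b_{j}$. The
forbidden equation then prescribes $\tau_{y}$ in terms of the jet at
$y'$, so it imposes $\binom{m}{n+1}$ independent conditions. Hence
\[
\operatorname{codim}\Sigma_{c}\geq\binom{m}{n+1}-m(m+p)-C,
\]
where $C$ depends only on $n$, $p$, and $r$.

Since $n\geq2$, for large $m$ these codimensions exceed $m$ and $2m$,
respectively. A semialgebraic set is a finite union of submanifolds.
The jet and multijet transversality theorems \cite[Ch.~II, \S4]{GG}
therefore show that (b) and (c) hold on a dense set of tuples in the
Whitney topology. Condition (a) is open in this topology, and is
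satisfied by suitable constant forms. So all three conditions can be
satisfied at once.
\end{proof}

For each type $(p,r)$ and each of the two choices of $Q$, we fix such
forms once and for all. Given an $n$-system of this type, we set
$M=P\times Q$ and
\[
\lambda=\mu+\sum_{j}\theta_{j}\wedge\gamma_{j},
\]
\begin{equation}\label{omega}
\omega=\sigma+d\lambda
=\sigma+\sum_{j}\bigl(d\theta_{j}\wedge\gamma_{j}
-\theta_{j}\wedge d\gamma_{j}\bigr)+\tau .
\end{equation}
Note that $\omega$ restricts to $\sigma$ on each slice
$P\times\{y\}$, and to $\tau$ on each slice $\{x\}\times Q$.

\begin{theorem}\label{encode}
Let $(M,\omega)$ be associated to an $n$-system $(P,\sigma,\theta)$.
\begin{enumerate}
\item The form $\omega$ is $n$-plectic.
\item Let $(M',\omega')$ be associated to a second $n$-system of the
same type, with the same $Q$. Let $U\subseteq P$ be open and let
$O\subseteq Q$ be open and connected. The local diffeomorphisms
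$\phi\maps U\times O\to M'$ with $\phi^{\ast}\omega'=\omega$ are
exactly the maps $\psi\times\id$, where $\psi\maps U\to P'$ is a local
isomorphism of $n$-systems.
\item The vector fields on $M$ which preserve $\omega$ are exactly the
symmetries $v$ of the $n$-system. Such a field is Hamiltonian iff
$\iota_{v}\sigma$ is exact on $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The form is closed. Suppose that $(w,u)\in T_{x}P\oplus T_{y}Q$
lies in its kernel. Restricting $\iota_{(w,u)}\omega$ to $T_{y}Q$
gives
\[
\iota_{u}\tau-\sum_{j}\theta_{j}(w)\,d\gamma_{j}=0.
\]
By (b), $u=0$ and $\theta_{j}(w)=0$ for all $j$. What remains is
\[
\iota_{w}\sigma+\sum_{j}\iota_{w}d\theta_{j}\wedge\gamma_{j}=0.
\]
The two terms have different bidegrees, $(n,0)$ and $(1,n-1)$, so both
vanish. By (a), $\iota_{w}d\theta_{j}=0$ for all $j$. Thus $w$
satisfies Eq.\ \ref{nondeg}, and $w=0$.

(2) Clearly each $\psi\times\id$ pulls $\omega'$ back to $\omega$.
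Conversely, let $\phi^{\ast}\omega'=\omega$ and write
$\phi(x,y)=(x',y')$. Restricting to $T_{y}Q$, we see that $\tau_{y}$
is a linear pullback of $\omega'_{(x',y')}$. By (c), $y'=y$. Hence
\[
\phi(x,y)=(\psi(x,y),y)
\]
for a submersion $\psi\maps U\times O\to P'$. Put
\[
\epsilon=\psi^{\ast}\sigma'-\sigma,\qquad
\epsilon_{j}=\psi^{\ast}\theta'_{j}-\theta_{j}.
\]
Then Eq.\ \ref{omega} gives
\begin{equation}\label{difference}
\epsilon+\sum_{j}\bigl(d\epsilon_{j}\wedge\gamma_{j}
-\epsilon_{j}\wedge d\gamma_{j}\bigr)=0.
\end{equation}

At a point $(x,y)$, let $E=T_{y}Q\cap\ker d\psi$. This subspace has
codimension at most $p$ in $T_{y}Q$. Each of $\epsilon$,
$\epsilon_{j}$, $d\epsilon_{j}$ is the difference of a form pulled
back by $\psi$ and a form on $P$, so its contraction with any vector
of $E$ is zero. Evaluate Eq.\ \ref{difference} on an arbitrary tangent
vector $e$ and $n$ vectors of $E$. Only the last term contributes, and
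we obtain
\[
\sum_{j}\epsilon_{j}(e)\,d\gamma_{j}|_{E}=0.
\]
By (b), every $\epsilon_{j}$ vanishes identically. Then
Eq.\ \ref{difference} gives $\epsilon=0$.

It remains to show that $\psi$ does not depend on $y$. Let
$u\in T_{y}Q$ and $w=d\psi(u)$. The pullback of $\iota_{w}\sigma'$ by
$d\psi$ is $\iota_{u}\psi^{\ast}\sigma'=\iota_{u}\sigma=0$. Since
$d\psi$ is surjective, $\iota_{w}\sigma'=0$. In the same way,
$\theta'_{j}(w)=0$ and $\iota_{w}d\theta'_{j}=0$. Hence $w=0$, and the
claim follows because $O$ is connected.

(3) Apply (2) to the local flow of a vector field which preserves
$\omega$. The field is tangent to $P$, locally independent of $y$, and
preserves $\sigma$ and the $\theta_{j}$. Since $Q$ is connected, it is
a symmetry. Conversely, a symmetry $v$ preserves $\lambda$. So it
preserves $\omega$, and
\[
\iota_{v}\omega=\iota_{v}\sigma-d\iota_{v}\lambda .
\]
This is exact on $P\times Q$ iff $\iota_{v}\sigma$ is exact on $P$.
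\end{proof}

We now apply the theorem to geometric structures. For a $d$-manifold
$X$ and $k\geq1$, let $F^{k}X$ be the principal bundle of $k$-jets at
$0$ of local diffeomorphisms $\R^{d}\to X$. A \textbf{geometric
structure of order $k$} is an equivariant smooth map
$f\maps F^{k}X\to\Sigma$, where $\Sigma$ is a manifold on which the
structure group acts. Tensor fields, distributions, connections, and
$G$-structures are examples.

\begin{corollary}\label{structures}
Fix $n$, $d$, $k$, and $\Sigma$. There is an $m$ and a natural rule
which assigns to each geometric structure $f\maps F^{k}X\to\Sigma$ an
exact $n$-plectic form $\omega_{f}$ on $F^{k}X\times\R^{m}$, with the
following property. The germs of diffeomorphisms which carry
$\omega_{f}$ to $\omega_{f'}$ are exactly the germs of maps
$F^{k}\psi\times\id$, where $\psi$ is a local diffeomorphism which
carries $f$ to $f'$.
\end{corollary}
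\begin{proof}
We use the canonical vector-valued 1-form $\Theta$ of $F^{k}X$. A
local diffeomorphism between frame bundles preserves $\Theta$ iff it
is locally of the form $F^{k}\psi$ \cite{GS,Kobayashi}. The kernel of
$\Theta$ consists of the fundamental vectors $\zeta_{A}$ with
$A\in S^{k}(\R^{d})^{\ast}\tensor\R^{d}$. Equivariance of $\Theta$
gives $\iota_{\zeta_{A}}d\Theta=-A\cdot\Theta$, and this is nonzero
for $A\neq0$. So the components of $\Theta$, with $\sigma=0$, form an
$n$-system.

Embed $\Sigma$ in a Euclidean space, and let $f_{i}$ be the components
of $f$. Add the forms $f_{i}\Theta_{1}$ to the system, where
$\Theta_{1}$ is the first component of $\Theta$. Since $\Theta_{1}$
vanishes nowhere, the local isomorphisms of the enlarged system are
the maps which preserve $\Theta$ and $f$. Now apply Theorem
\ref{encode}.
\end{proof}

\section{The $n$-plectic manifold associated to a Lie $n$-algebra}
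In this section we take $Q=\R^{m}$. The observables of $(M,\omega)$
can then be computed on $P$.

\begin{lemma}\label{slice}
Let $(M,\omega)$ be associated to an $n$-system, with $Q=\R^{m}$.
Then $\h(M,\omega)$ is the space of pairs $(\alpha,v)$, where $v$ is a
symmetry, $\alpha\in\Omega^{n-1}(P)/d\Omega^{n-2}(P)$, and
$d\alpha=-\iota_{v}\sigma$. Its bracket is
\[
[(\alpha,v),(\alpha',v')]=\bigl(\sigma(v,v',\cdot),[v,v']\bigr).
\]
For any projection $\pi$ for $P$, the cocycles of Proposition
\ref{minimal} may be taken to be
$c_{k}=\varsigma_{k+2}\,\pi(\sigma(v_{1},\ldots,v_{k+2},\cdot))$.
\end{lemma}
\begin{proof}
The inclusion $i\maps P\to M$ of a slice induces an isomorphism on
cohomology. By Theorem \ref{encode}(3), the map
$\alpha\mapsto(i^{\ast}\alpha,v_{\alpha})$ is therefore a map between
two extensions of $\VectH(M)$ by $H^{n-1}(P)$, and so is bijective.
Symmetries are tangent to the slice and $i^{\ast}\omega=\sigma$. The
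formulas follow, using the projection $\pi\circ i^{\ast}$ for $M$.
\end{proof}

This brings us to the converse of Rogers' theorem.

\begin{theorem}\label{main}
Let $n\geq2$, and let $L$ be a Lie $n$-algebra with finite-dimensional
homology. The following are equivalent.
\begin{enumerate}
\item There is a connected $n$-plectic manifold $(M,\omega)$ with
$L\simeq\Lie(M,\omega)$.
\item There is a central Lie $n$-algebra $L(\h,c)$ with $V_{n-1}=\R$
and $L\simeq L(\h,c)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{minimal} shows that (1) implies (2), since
$H^{0}(M)=\R$. For the converse, let $\h$ and the $V_{k}$ be
finite-dimensional, with $V_{n-1}=\R$.

Let $U$ be a contractible open neighborhood of the identity $e$ in a
Lie group with Lie algebra $\h$. By thickening a wedge of spheres, we
find a connected open set $Y\subseteq\R^{a}$, with $a\geq1$, such that
\[
H^{n-1}(Y)=0,\qquad H^{n-1-k}(Y)=V_{k}\quad(1\leq k\leq n-1).
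\]
Choose closed forms $\nu_{k,i}$ on $Y$ which represent a basis of
$V_{k}$, and write $c_{k}=\sum_{i}c_{k,i}[\nu_{k,i}]$. Each real
cocycle $c_{k,i}$ extends to a closed right invariant $(k+2)$-form
$\tilde c_{k,i}$ on $U$. On $P=U\times Y$ we put
\[
\sigma=\sum_{k,i}\varsigma_{k+2}\,\tilde c_{k,i}\wedge\nu_{k,i}.
\]
This is a closed $(n+1)$-form. For the $\theta_{j}$ we take a basis of
right invariant 1-forms on $U$, together with $dx_{i}$ and
$x_{i}\,dx_{1}$, where the $x_{i}$ are the coordinates on $Y$. These
forms span $T^{\ast}P$, so we have an $n$-system.

A symmetry preserves $dx_{1}$ and $x_{i}\,dx_{1}$, so it annihilates
every $x_{i}$ and is tangent to $U$. It also preserves a coframe on
the connected manifold $P$, so it is determined by its value at one
point. Hence the symmetries are exactly the left invariant vector
fields $v_{X}$ on $U$, for $X\in\h$. The forms
$\iota_{v_{X}}\tilde c_{k,i}$ are closed and of positive degree, hence
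exact on $U$. So $\iota_{v_{X}}\sigma$ is exact. Since $H^{n-1}(P)=0$,
Lemma \ref{slice} gives $\h(M,\omega)=\h$.

Let $\pi$ be restriction to $\{e\}\times Y$, followed by a projection
for $Y$. Consider $\sigma(v_{X_{1}},\ldots,v_{X_{k+2}},\cdot)$. The
terms of $\sigma$ with index less than $k$ are killed by the
contraction. Those with index greater than $k$ are killed by the
restriction. Therefore
\[
\varsigma_{k+2}\,\pi\bigl(\sigma(v_{X_{1}},\ldots,v_{X_{k+2}},\cdot)\bigr)
=c_{k}(X_{1},\ldots,X_{k+2}).
\]
By Lemma \ref{slice} and Proposition \ref{minimal},
$\Lie(M,\omega)\simeq L(\h,c)$.
\end{proof}

The forms $\theta_{j}$ of an $n$-system need not span the cotangent
bundle, so the same construction produces infinite-dimensional
algebras. The two systems in the next proof are built from the
classical Godbillon--Vey and Chern--Simons forms.

\begin{prop}\label{virasoro}
Each of the following is isomorphic to $\h(M,\omega)$ for a connected
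finite-dimensional 2-plectic manifold:
\begin{enumerate}
\item the Virasoro algebra, that is, the central extension of the
smooth vector fields on the circle by the cocycle
$\int f'g''\,dx$;
\item the affine Kac--Moody extension of $C^{\infty}(S^{1},\g)$ by the
cocycle $\int\langle\xi,\eta'\rangle\,dx$, where $\g$ is a compact
simple Lie algebra with invariant inner product
$\langle\cdot,\cdot\rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases we give a 2-system with $H^{2}(P)=0$ and $H^{1}(P)=\R$.
By Lemma \ref{slice}, $\h(M,\omega)$ is then a central extension of
the Lie algebra of symmetries by $\R$. Let $C$ be a loop which
generates $H_{1}(P;\R)$, and split the extension linearly by requiring
$\int_{C}\alpha=0$. Its cocycle is then $\int_{C}\sigma(v,v',\cdot)$.

(1) Let $P=S^{1}\times\R^{2}$, with coordinates $(x,y,z)$, and put
\[
\theta_{1}=e^{-y}dx,\qquad\theta_{2}=dy-z\,dx,\qquad
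\sigma=dx\wedge dy\wedge dz.
\]
A vector field preserves $\theta_{1}$ iff its first two components are
$f(x)$ and $f'(x)$. Preserving $\theta_{2}$ determines the third, and
we get
\[
v_{f}=f\partial_{x}+f'\partial_{y}+(f''-zf')\partial_{z}.
\]
These fields are divergence-free, so they are the symmetries. On the
loop $y=z=0$ the cocycle is
$\int(f'g''-f''g')\,dx=2\int f'g''\,dx$.

(2) Let $G$ be the simply connected group with Lie algebra $\g$. Let
$P=S^{1}\times G\times\g$, with points $(x,g,a)$. For the $\theta_{j}$
take $dx$, $\cos x\,dx$, and the components of
\[
A=g^{-1}dg+a\,dx .
\]
Put $\sigma=\langle A,dA\rangle+\frac13\langle A,[A,A]\rangle$. The
curvature $F$ of $A$ is divisible by $dx$, so
$d\sigma=\langle F,F\rangle=0$. A vector $w$ killed by $dx$ and $A$ is
tangent to the factor $\g$, and then $\iota_{w}dA=w\,dx$. So this is a
2-system.

A symmetry annihilates $x$, because it preserves $dx$ and
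$\cos x\,dx$. On each level set of $x$ it preserves $g^{-1}dg$, so its
$G$-component is a right invariant field $\xi(x)g$. The remaining
condition $\LD_{v}A=0$ says that its $\g$-component is
$-\Ad_{g}^{-1}\xi'(x)$. These fields $v_{\xi}$ preserve $\sigma$, and
$\xi\mapsto-v_{\xi}$ identifies $C^{\infty}(S^{1},\g)$ with the Lie
algebra of symmetries. On the loop $g=e$, $a=0$ we have
$A(v_{\xi})=\xi$, $A(\partial_{x})=0$, and
$dA(v_{\xi},\partial_{x})=-\xi'$. So the cocycle is
\[
\int\bigl(\langle\eta,\xi'\rangle-\langle\xi,\eta'\rangle\bigr)dx
=-2\int\langle\xi,\eta'\rangle\,dx.\qedhere
\]
\end{proof}

\section{Closed 2-plectic manifolds}
The manifolds of the previous section are open. We now ask what can
happen on a closed manifold when $n=2$.

\begin{definition}
A Lie algebra is {\bf arithmetic} iff it is the Lie algebra of the
real points of a linear algebraic group defined over a number field
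contained in $\R$.
\end{definition}

Semisimple Lie algebras are arithmetic, as are nilpotent Lie algebras
whose structure constants are algebraic numbers.

\begin{theorem}\label{closed}\leavevmode
\begin{enumerate}
\item Let $(M,\omega)$ be a closed connected 2-plectic manifold. The
restriction of its class to any finite-dimensional subalgebra of
$\h(M,\omega)$ is of string type.
\item Let $\g$ be any finite-dimensional Lie algebra. Let $f$ be a
homomorphism from $\g$ to an arithmetic Lie algebra with an invariant
symmetric form $B$, and put $c=f^{\ast}c_{B}$. There is a closed
connected 2-plectic manifold with
\begin{equation}\label{realize}
\VectH(M)\cong\g,\qquad
\Lie(M,\omega)\simeq L\bigl(\g\oplus H^{1}(M),c\bigr).
\end{equation}
Here $H^{1}(M)$ is an abelian direct summand on which $c$ vanishes.
\end{enumerate}
\end{theorem}

Taking $f=0$ and $f=\id$ in (2), and using (1), we obtain:

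\begin{corollary}
Every finite-dimensional Lie algebra is the Lie algebra of all
Hamiltonian vector fields on a closed connected 2-plectic manifold. If
$\g$ is arithmetic, a 3-cocycle $c$ on $\g$ can be realized as in
Eq.\ \ref{realize} on such a manifold if and only if its class is of
string type.
\end{corollary}

For example, the abelian Lie algebra $\R^{3}$ with its volume cocycle
is realized on an open 2-plectic manifold by Theorem \ref{main}, but
not on a closed one.

\subsection{The obstruction}
We average over $M$ to produce a bilinear form, as is done for
isometry groups of Lorentz manifolds \cite{Zimmer}. A 2-plectic form
need not determine an invariant measure, so we average only for the
radical. The last step of the proof is the relation between string
classes and $H^{2}(\h;\h^{\ast})$ found in \cite{NW}.

\begin{proof}[Proof of Theorem \ref{closed}(1)]
Let $\h$ be the subalgebra and $\rad$ its solvable radical. For
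$X\in\h$, let $\alpha_{X}$ be a representative and $v_{X}$ its
Hamiltonian vector field. Since $M$ is compact, the fields $v_{Z}$
with $Z\in\rad$ integrate to an action of a solvable Lie group. This
group is amenable, so it preserves a probability measure $\varrho$ on
$M$. Thus $\int v_{Z}(h)\,d\varrho=0$ for every function $h$ and every
$Z\in\rad$.

Integration against $\varrho$ is a projection on functions. So up to
sign the class of $(M,\omega)$ is represented by
\[
c(X,Y,Z)=\int\omega(v_{X},v_{Y},v_{Z})\,d\varrho .
\]
For $X\in\h$ and $Z\in\rad$, put
$b(X,Z)=\int\alpha_{X}(v_{Z})\,d\varrho$. This does not depend on the
representative $\alpha_{X}$. Since $[X,Y]$ is represented by
$\omega(v_{X},v_{Y},\cdot)$, we have
\[
b([X,Y],Z)=c(X,Y,Z)\qquad(X,Y\in\h,\ Z\in\rad).
\]
For $X\in\h$ and $Y,Z\in\rad$ we also have
\[
c(X,Y,Z)=-\int d\alpha_{X}(v_{Y},v_{Z})\,d\varrho
=\int\alpha_{X}([v_{Y},v_{Z}])\,d\varrho=b(X,[Y,Z]).
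\]
Combining these, for $X\in\h$ and $Y,Z\in\rad$,
\begin{equation}\label{variation}
c(X,Y,Z)=b([X,Y],Z)+b([Z,X],Y)-b(X,[Y,Z]).
\end{equation}

The map $(Y,Z)\mapsto c(\cdot,Y,Z)$ is a 2-cocycle on $\h$ with values
in the coadjoint module $\h^{\ast}$. Eq.\ \ref{variation} says that
its restriction to $\rad$ is the coboundary of $Z\mapsto b(\cdot,Z)$.
The restriction map
\[
H^{2}(\h;\h^{\ast})\to H^{2}(\rad;\h^{\ast})
\]
is injective. Indeed, $\h/\rad$ is semisimple, so by Whitehead's
lemmas the terms $E_{2}^{2,0}$ and $E_{2}^{1,1}$ of the
Hochschild--Serre spectral sequence \cite{HS} vanish. Hence there is a
bilinear form on $\h\times\h$, which we again call $b$, such that
Eq.\ \ref{variation} holds for all $X,Y,Z\in\h$.

Write $b=B+a$ with $B$ symmetric and $a$ skew-symmetric. The
contribution of $a$ to the right side of Eq.\ \ref{variation} is
$-\delta a$. So
\[
(c+\delta a)(X,Y,Z)=B([X,Y],Z)+B([Z,X],Y)-B([Y,Z],X).
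\]
The left side is invariant under cyclic permutations. This forces the
three values of $B$ on the right to be equal. Thus $B$ is invariant,
and $c+\delta a=c_{B}$.
\end{proof}

\subsection{Invariant forms and lattices}
Call a connected linear algebraic group $\bS$ over $\Q$
\textbf{cocompact} iff it contains no nontrivial $\Q$-split torus. By
the theorem of Borel and Harish-Chandra \cite{BHC} and Mostow and
Tamagawa \cite{MT}, the quotient $\bS(\R)/\bS(\Z)$ is then compact.
Products of cocompact groups are cocompact. If $D$ is a central
division algebra over $\Q$ of odd degree $N$, then
$D\tensor\R\cong M_{N}(\R)$, and $\SL_{1}(D)$ is cocompact with real
points $\SL_{N}(\R)$. Such algebras exist for every odd $N$.

An arithmetic Lie algebra need not belong to a group with a lattice.
The next lemma moves its invariant forms to a group which has one.

\begin{lemma}\label{ado}
Let $B$ be an invariant symmetric form on an arithmetic Lie algebra
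$\g$. There are a cocompact group $\bS$, an invariant symmetric form
$B'$ on the Lie algebra of $\bS(\R)$, and a homomorphism $\phi$ from
$\g$ to this Lie algebra, such that $\phi^{\ast}c_{B'}=c_{B}$.
\end{lemma}
\begin{proof}
By restriction of scalars, $\g$ is a direct summand of the Lie algebra
of a group over $\Q$. Extending $B$ by zero, we may assume that $\g$
is the real Lie algebra of a connected $\Q$-group $G$.

We first show that $B$ is the Hessian of a regular class function on
$G$. Write $G=L\ltimes U$, with $L$ reductive and $U$ unipotent.
Represent $G$ faithfully so that $L$ is block diagonal and $U$ is
block upper triangular with identity diagonal blocks. Near the
identity, put
\[
\hat F(g)=\tfrac12B(\log g,\log g).
\]
For $l\in L$ and $u\in U$, the entries of $(lu-1)^{k}$ are polynomials
in the entries of $u$ whose degree is less than the number of blocks,
for every $k$. So the Taylor series of $\hat F$ lies in
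\[
\widehat{\mathcal O}\tensor_{\R}\R[U]
=\widehat{\mathcal O}\tensor_{\R[L]}\R[G],
\]
where $\widehat{\mathcal O}$ is the completed local ring of $L$ at the
identity.

Conjugation by $U$ preserves the fibers of $G\to L$. Hence the Lie
algebra of $U$ acts on $\R[G]$ by $\R[L]$-linear maps, whose common
kernel is $\R[G]^{U}$. These maps annihilate $\hat F$. Since
$\widehat{\mathcal O}$ is flat over $\R[L]$, it follows that
\[
\hat F=\sum_{i}a_{i}F_{i},\qquad
a_{i}\in\widehat{\mathcal O},\quad F_{i}\in\R[G]^{U}.
\]
Replace each $a_{i}$ by a regular function with the same 2-jet. We get
an element of $\R[G]^{U}$ with the same 2-jet at the identity as
$\hat F$. Now $L$ acts completely reducibly on $\R[G]^{U}$ by
conjugation, the 2-jet map is equivariant, and the 2-jet of $\hat F$
is invariant. So the $L$-invariant component $F$ of this element has
the same 2-jet. It is a regular class function, and
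\[
F(\exp tX)=\tfrac12t^{2}B(X,X)+O(t^{3}).
\]

Next we express $B$ as a trace. Choose a representation $\rho$ of $G$
over $\Q$ whose matrix coefficients span a space containing $F$. Let
$A$ be the finite-dimensional $\Q$-algebra spanned by $\rho(G(\Q))$.
Since $G(\Q)$ is Zariski dense, $A_{\R}=A\tensor\R$ is the span of
$\rho(G(\R))$. Then $F=\mathsf{T}\circ\rho$ for a linear form
$\mathsf{T}$ on $A_{\R}$. Since $F(gh)=F(hg)$, we have
$\mathsf{T}(ab)=\mathsf{T}(ba)$. Comparing terms of order two gives
\[
B(X,Y)=\mathsf{T}\bigl(d\rho(X)\,d\rho(Y)\bigr).
\]

Finally we change the rational structure. Let $A_{0}$ be the basic
algebra of $A$. Thus $A_{0}$ modulo its radical is a product of
division algebras $\Delta_{i}$, and $A$ is a full corner of a matrix
algebra $M_{k}(A_{0})$. By Morita invariance of $A/[A,A]$, the form
$\mathsf{T}$ is the restriction of $\mathsf{T}_{0}\circ\tr$ for a
trace $\mathsf{T}_{0}$ on $A_{0}\tensor\R$. Let $D$ be a central
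division algebra over $\Q$ of odd prime degree
$N>\max(k,\dim A_{0})$. The algebras $\Delta_{i}\tensor D$ are
division algebras, since the two factors have coprime dimensions.

Let $\bS$ be the identity component of the group of units of
$A_{0}\tensor D$ whose images in all the $\Delta_{i}\tensor D$ have
norm one over $\Q$. The norm one group of a division algebra contains
no nontrivial $\Q$-split torus, so $\bS$ is cocompact. Its real Lie
algebra consists of the elements of
\[
A_{0}\tensor D\tensor\R=M_{N}(A_{0}\tensor\R)
\]
whose images in all the $\Delta_{i}\tensor D\tensor\R$ have trace
zero. It carries the invariant form $B'(a,b)=\mathsf{T}_{0}\tr(ab)$.

Lift the units of the $\Delta_{i}$ to orthogonal idempotents
$e_{i}\in A_{0}$, and put
\[
\phi(X)=\operatorname{diag}\Bigl(d\rho(X),0,\ldots,0,
\sum_{i}\chi_{i}(X)e_{i}\Bigr).
\]
There is a unique choice of linear forms $\chi_{i}$ on $\g$ for which
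$\phi(X)$ satisfies the trace conditions. Each $\chi_{i}$ is a
multiple of the trace of a representation, so it vanishes on
$[\g,\g]$. Hence $\phi$ is a homomorphism, and $\phi^{\ast}B'-B$
vanishes on $\g\times[\g,\g]$. This proves the lemma.
\end{proof}

We also need to recover $\g$ from the larger Lie algebra. Its image
need not be an algebraic subalgebra, and we deal with this by adding a
vector group. If $\Gamma$ is a lattice in a Lie group $S$, call a
finite-dimensional real representation of $S$ \textbf{integral} iff
$\Gamma$ preserves a lattice in it. Sums, duals, and tensor products
of integral representations are integral.

\begin{lemma}\label{cut}
Let $\phi$ be a homomorphism from a finite-dimensional Lie algebra
$\g$ to the real Lie algebra $\s_{0}$ of a cocompact group. There is a
connected Lie group $S$ with a cocompact lattice $\Gamma$, and an
embedding $\g\subseteq\s$ into its Lie algebra, such that:
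\begin{enumerate}
\item $\phi$ extends to a homomorphism $\s\to\s_{0}$;
\item the adjoint representation of $S$ is integral;
\item $\g$ is the annihilator of a vector $w_{0}$ in an integral
representation $W_{0}$ of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Ado's theorem, $\g$ embeds in $\mathfrak{sl}_{N}(\R)$ for large
$N$. Multiplying the given group by $\SL_{1}(D)$, we embed $\g$ in the
real Lie algebra of a cocompact group $\bS$. Let $A$ be the smallest
real algebraic subgroup whose Lie algebra $\fa$ contains $\g$. By a
theorem of Chevalley, $[\fa,\fa]=[\g,\g]$ \cite[7.9]{Borel}.

The group $A/[A,A]$ is a product of a real torus and a vector group.
So there are algebraic homomorphisms
$\varepsilon_{1},\ldots,\varepsilon_{d}\maps A\to\SL_{2}$, each with
values in the diagonal, rotation, or upper unipotent subgroup, whose
differentials have common kernel $[\fa,\fa]$. Write
\[
d\varepsilon_{i}(X)=\chi_{i}(X)N_{i},\qquad
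0\neq N_{i}\in\mathfrak{sl}_{2}(\R).
\]
We scale $N_{i}$ so that $\exp N_{i}$ preserves a lattice in $\R^{2}$.
In the diagonal case this is achieved by giving $\exp N_{i}$ the
eigenvalues $(3\pm\sqrt5)/2$. Since $\g$ contains $[\fa,\fa]$, there
is a subspace $V\subseteq\R^{d}$ with
\[
\g=\{X\in\fa:(\chi_{1}(X),\ldots,\chi_{d}(X))\in V\}.
\]

Multiply $\bS$ by one more factor $\SL_{1}(D)$. Map $A$ to this factor
by the sum of the $\varepsilon_{i}$ and a trivial representation, and
replace $A$ by the graph. Now $\bS(\R)$ has a representation $\R^{N}$
which contains each $\varepsilon_{i}$ as a representation of $A$. Let
$j_{i}\maps\R^{2}\to\R^{N}$ be the inclusions.

By another theorem of Chevalley, $\fa$ is the stabilizer of a line
$\R e$ in a real algebraic representation $E$ of $\bS$
\cite[5.1]{Borel}. Let $N_{0}$ be a diagonal matrix scaled as above,
with $N_{0}e_{0}=-\varkappa e_{0}$ and $\varkappa\neq0$. Define
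$\chi_{0}$ on $\fa$ by $Xe=\varkappa\chi_{0}(X)e$.

Let $S_{1}$ be the identity component of $\bS(\R)$, and put
\[
S=S_{1}\times\R^{d+1},\qquad
\Gamma=(S_{1}\cap\bS(\Z))\times\Z^{d+1}.
\]
We embed $\g$ by $X\mapsto(X,\chi_{0}(X),\ldots,\chi_{d}(X))$. Then
(1) is clear. Every representation of $\bS$ defined over $\Q$ is
integral, which gives (2). Every real algebraic representation of
$\bS$ embeds in a sum of copies of $\R[\bS]$, hence in an integral
one. So for (3) it is enough to use $E$ and $\R^{N}$ together with
integral representations.

Let $F_{i}$ be $\R^{2}$, with $(t_{0},\ldots,t_{d})$ acting by
$\exp(t_{i}N_{i})$. Let $F$ be $(\R^{d})^{\ast}\oplus\R$, with the
action $(a,z)\mapsto(a,z+a(t_{1},\ldots,t_{d}))$. These
representations are integral. For $(X,t)\in\s$ we have the following.
\begin{itemize}
\item It annihilates $e\tensor e_{0}\in E\tensor F_{0}$ iff $X\in\fa$
and $t_{0}=\chi_{0}(X)$.
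\item If $X\in\fa$, it annihilates $j_{i}\in\Hom(F_{i},\R^{N})$ iff
$t_{i}=\chi_{i}(X)$.
\item It annihilates $(a,0)\in F$ for all $a$ in a basis of
$V^{\perp}$ iff $(t_{1},\ldots,t_{d})\in V$.
\end{itemize}
The direct sum of these vectors has annihilator $\g$.
\end{proof}

\subsection{The construction}
The manifold $P$ will be a torus bundle over $\Gamma\backslash S$,
multiplied by another torus. The form $\sigma$ will have three terms.
The first carries the cocycle, the second rules out Hamiltonian motion
along the fibers, and the third makes the system nondegenerate along
$S$.

\begin{proof}[Proof of Theorem \ref{closed}(2)]
By Lemmas \ref{ado} and \ref{cut}, we have $\g\subseteq\s$, a
cocompact lattice $\Gamma\subseteq S$, and a vector $w_{0}\in W_{0}$.
After a change of sign, we also have an invariant symmetric form $B'$
on $\s$ such that $c_{B'}$ restricts to $-c$ on $\g$.

Fix an integer $q>2\dim\g$. Let $W$ be the space of traceless
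endomorphisms of
\[
W_{0}\oplus(\s^{\ast})^{\oplus2q}\oplus\R^{3},
\]
where $S$ acts trivially on $\R^{3}$ and by conjugation on $W$. This
representation has a $\Gamma$-invariant lattice $\Lambda$. It has
$W_{0}^{\ast}$ and $(\s^{\ast})^{\oplus2q}$ as direct summands. So
there is a linear form $\ell\in W^{\ast}$ whose annihilator is $\g$,
and an equivariant surjection
\[
(\pi_{1},\ldots,\pi_{2q})\maps W\to(\s^{\ast})^{\oplus2q}.
\]
Let $\kappa$ be the constant 3-form
$\kappa(a,b,b')=\tr(a[b,b'])$ on $W$, which is $S$-invariant. For
$a\neq0$ the rank of the 2-form $\iota_{a}\kappa$ is the rank of
$\operatorname{ad}a$. This is at least $4$, because the matrices have
size at least $3$.

Let $\Gamma$ act on $S\times W/\Lambda$ by
$\gamma(s,w)=(\gamma s,\gamma w)$, and put
\[
P=\bigl(\Gamma\backslash(S\times W/\Lambda)\bigr)\times\T^{q}.
\]
This manifold is closed and connected. Write $z_{1},\ldots,z_{q}$ for
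the coordinates on $\T^{q}$, and $\vartheta=s^{-1}ds$ for the left
Maurer--Cartan form. The left invariant vector fields $v_{X}$, for
$X\in\s$, descend to $P$. So do $\vartheta$, $\kappa$, and the forms
\[
\theta=\ell(s^{-1}dw),\qquad
\beta_{i}=\langle\pi_{i}(dw)\wedge ds\,s^{-1}\rangle .
\]
Let $\nu$ be the bi-invariant 3-form on $S$ whose value at the
identity is $c_{B'}$. We set
\[
\eta=\sum_{i=1}^{q}\bigl(\cos z_{i}\,\beta_{2i-1}
+\sin z_{i}\,\beta_{2i}\bigr),\qquad
\sigma=\nu+\kappa+d\eta .
\]
The form $\sigma$ is closed, and every $v_{X}$ preserves $\nu$,
$\kappa$, and $\eta$. For the 1-forms of the system we take $\theta$,
the $dz_{i}$, and the $\cos z_{i}\,dz_{i}$.

We record two pointwise facts.
\begin{enumerate}
\item[(i)] If a tangent vector $v$ has $W$-component $u$, then
$\iota_{v}\sigma$ restricts to $\iota_{u}\kappa$ on the $W$-directions.
This is because $\nu$ contains no factor $dw$, and each term of
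$d\eta$ contains only one.
\item[(ii)] If $0\neq X\in\s$, then $\iota_{v_{X}}\sigma$ has rank at
least $q$ everywhere. Indeed, the $2q$ forms
$\iota_{v_{X}}\beta_{i}=-\langle\pi_{i}(dw),\Ad_{s}X\rangle$ are
linearly independent. Hence so are the $q$ forms
\[
\sigma(\partial_{z_{i}},v_{X},\cdot)=
-\sin z_{i}\,\iota_{v_{X}}\beta_{2i-1}
+\cos z_{i}\,\iota_{v_{X}}\beta_{2i}.
\]
\end{enumerate}
A vector which satisfies Eq.\ \ref{nondeg} has no $\T^{q}$-component,
since it is killed by the $dz_{i}$. It has no $W$-component by (i),
and then no $S$-component by (ii). So we have a 2-system. Let
$(M,\omega)$ be the closed 2-plectic manifold associated to it, with
$Q=\T^{m}$.

Let $v$ be a Hamiltonian vector field on $M$. By Theorem
\ref{encode}(3), $v$ is a symmetry and $\iota_{v}\sigma$ is exact on
$P$. Since $v$ preserves $dz_{i}$ and $\cos z_{i}\,dz_{i}$, it has no
$\T^{q}$-component. Let $u$ be its $W$-component on one of the tori
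$W/\Lambda$. By (i), $\iota_{u}\kappa$ is exact on this torus.
Closedness says that the Fourier coefficients of $u$ satisfy
\[
\xi\wedge\iota_{\hat u(\xi)}\kappa=0 .
\]
A 2-form annihilated by a nonzero covector $\xi$ under the wedge
product has rank at most $2$. Taking real and imaginary parts, we
conclude that $\hat u(\xi)=0$ for $\xi\neq0$. So $\iota_{u}\kappa$ is
constant as well as exact, and $u=0$.

Thus $v$ is tangent to $S$, and is described by the function
$X=\vartheta(v)\maps P\to\s$. We have $\theta(v)=0$ and
$d\theta=-\ell(\vartheta\wedge s^{-1}dw)$, so
\begin{equation}\label{tie}
\LD_{v}\theta=-\ell(Xs^{-1}dw).
\end{equation}
This vanishes iff $X$ takes its values in $\g$. Hence
$v=\sum_{k}f_{k}v_{X_{k}}$, where the $X_{k}$ form a basis of $\g$ and
the $f_{k}$ are functions. Now
\[
0=\LD_{v}\sigma=\sum_{k}df_{k}\wedge\iota_{v_{X_{k}}}\sigma .
\]
Contract with a tangent vector $e$, and put
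$Y=\sum_{k}df_{k}(e)X_{k}$. We obtain
\[
\iota_{v_{Y}}\sigma=\sum_{k}df_{k}\wedge\iota_{e}\iota_{v_{X_{k}}}\sigma .
\]
The right side has rank at most $2\dim\g<q$. By (ii), $Y=0$. So the
$f_{k}$ are constant, and $v=v_{X}$ for some $X\in\g$.

Conversely, for $X\in\g$ the field $v_{X}$ is a symmetry, by
Eq.\ \ref{tie}. Write
\[
\omega=\nu+\kappa+d\zeta,\qquad\zeta=\eta+\lambda .
\]
The form $\zeta$ is preserved by $v_{X}$, and $\iota_{v_{X}}\kappa=0$.
The Maurer--Cartan equation gives
$dB'(X,\vartheta)=-\iota_{v_{X}}\nu$. Hence
\[
\alpha_{X}=B'(X,\vartheta)+\iota_{v_{X}}\zeta
\]
is a Hamiltonian form for $v_{X}$. This proves $\VectH(M)\cong\g$.

For $X,Y\in\g$, invariance of $B'$ and of $\zeta$ gives
\[
\omega(v_{X},v_{Y},\cdot)=\alpha_{[X,Y]}+d\bigl(\zeta(v_{X},v_{Y})\bigr).
\]
So $X\mapsto[\alpha_{X}]$ splits the central extension, and
$\h(M,\omega)=\g\oplus H^{1}(M)$. Finally, $\kappa$, $d\eta$, and
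$d\lambda$ vanish on triples of vectors tangent to $S$. Therefore
\[
l_{3}(\alpha_{X},\alpha_{Y},\alpha_{Z})
=-\nu(v_{X},v_{Y},v_{Z})=c(X,Y,Z).
\]
Proposition \ref{minimal} now gives Eq.\ \ref{realize}.
\end{proof}

\section{Concluding remarks and open questions}

\subsection{Applications of Theorem \ref{encode}}
The theorem also controls groups. Take $P$ to be a connected Lie group
$G$, with $\sigma=0$ and a basis of invariant 1-forms. The
automorphisms of this system are the translations. So for each
$n\geq2$, every connected Lie group is the group of all
diffeomorphisms preserving some $n$-plectic form.

Next take $P=\T^{4}$, with $\theta_{i}=dx_{i}$ and
\[
\sigma=(dx_{1}+\sqrt2\,dx_{2})\wedge dx_{3}\wedge dx_{4},
\]
and let $Q$ be a torus. We get a closed 2-plectic manifold whose
automorphism group is $\T^{4}$. Its Hamiltonian vector fields are the
multiples of $\sqrt2\,\partial_{1}-\partial_{2}$, and their flows form
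a dense line in a 2-torus. On a closed symplectic manifold the
Hamiltonian group is $C^{1}$-closed, by Ono's solution of the flux
conjecture \cite{Ono}. That theorem therefore has no analog for
general 2-plectic manifolds.

\subsection{Closed manifolds}
Theorem \ref{closed} falls short of a complete classification in two
ways. We do not know whether every class of string type on a
non-arithmetic Lie algebra can be realized, and we have not determined
when the summand $H^{1}(M)$ can be avoided. Classes of string type
need not come from a semisimple quotient, as the nilpotent examples of
Cornulier \cite{Cornulier} show. For $n>2$ the closed problem is open.
One would expect Chern--Simons cocycles of higher degree to play the
role of the $c_{B}$.

\subsection{Homogeneous manifolds}
Our manifolds have large dimension, and their Hamiltonian vector
fields are never transitive, since they fix every point of $Q$. This
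cannot be avoided in general. For example, suppose that an abelian Lie
algebra of Hamiltonian vector fields spans the tangent spaces. Then
its top cocycle is a nondegenerate form, and so cannot be zero. It
would be interesting to know which central Lie $n$-algebras are the
full algebras of observables of homogeneous $n$-plectic manifolds.

\end{document}
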